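# The weighted quadratic estimate for DB on manifolds, without stopping times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the quadratic estimate of Auscher, Morris and Rosén for perturbed Dirac operators with a local $A_2$ weight, on manifolds with Ricci curvature and injectivity radius bounded below. The known proof rests on a corona decomposition of the weight, a sectorial decomposition, and a second stopping time for test functions. We replace all three by one observation: the value of a certain quadratic maximisation problem is subadditive over dyadic cubes, so the Carleson sum telescopes. We do not use the Euclidean case, or any other Kato-type or $Tb$ theorem.

## 1. Introduction

Let $(M,\mathsf g)$ be a complete smooth Riemannian manifold of dimension $n$, with distance $d$, volume $\mu$ and balls $\mathbb B(p,r)$. A weight $\omega$ belongs to $A_2^R(M)$ if
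$$[\omega]_{A_2^R}=\sup_{p\in M,\ r\le R}\ \mu(\mathbb B(p,r))^{-2}\int_{\mathbb B(p,r)}\omega\,d\mu\int_{\mathbb B(p,r)}\omega^{-1}d\mu<\infty .$$
Let $\mathcal H$ be the space of $L^2(\omega\,d\mu)$ sections $u=(u_\perp,u_0,u_\parallel)$ of the complex bundle $\mathcal V=\mathbb C\oplus\mathbb C\oplus TM$, with norm $\|\cdot\|$. Put
$$Du=(u_0-\operatorname{div}_\omega u_\parallel,\ u_\perp,\ \nabla u_\perp),\qquad \operatorname{div}_\omega=\omega^{-1}\operatorname{div}\omega ,$$
with distributional derivatives and maximal domain. Let $B\in L^\infty(\operatorname{End}\mathcal V)$ satisfy, for some $\kappa>0$,
$$\operatorname{Re}\langle Bu,u\rangle\ge\kappa\|u\|^2\qquad(u\in\operatorname{Ran}D).$$
Write $\Theta_t=tDB(I+t^2(DB)^2)^{-1}$.

**Theorem 1** ([AMR, Theorem 1.1]). *Suppose that $\operatorname{Ric}\ge-K\mathsf g$, $\operatorname{inj}(M)\ge r_E>0$ and $\omega\in A_2^R(M)$. Then*
$$\int_0^\infty\|\Theta_tu\|^2\frac{dt}t\le C\|u\|^2\qquad(u\in\mathcal H),$$
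*where $C$ depends only on $n,K,r_E,R,[\omega]_{A_2^R},\|B\|_\infty$ and $\kappa$.*

Constants depending only on these quantities are called *admissible*. The symbols $\lesssim$ and $\eqsim$ hide admissible constants.

### Previous work

The Kato square root problem on $\mathbb R^n$ was solved in [AHLMT], and its first-order form in [AKM, AAM]. Unweighted versions on noncompact manifolds are due to Morris [M] and Bandara–McIntosh [BM]. For $A_2$ weights on $\mathbb R^n$, Cruz-Uribe and Rios [CR] treated square roots, and Auscher, Rosén and Rule [ARR] treated general $DB$.

For general $B$, one component must be averaged with the weight and the others without it. The usual stopping time argument then fails. It is repaired in [ARR] by a corona decomposition of the logarithm of the weight, within which one runs the sectorial decomposition and a second stopping time. Rosén [R] extended this argument to matrix weights.

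The proof of Theorem 1 in [AMR] localises by a Schur test against exponential volume growth. It transplants $DB$ to $\mathbb R^n$, extends the weight, and extends $B$ while preserving accretivity on the range. It then adapts the proof in [ARR, §3] to the zero-order terms. The recent extension to cylindrical geometries by Brocchi and Rosén [BR] uses Theorem 1 at small scales, and builds on [ARR, R] at large scales.

### What is new

The theorem is unchanged. The contribution is the proof.

1. The main point is the proof of Proposition 2, a local $Tb$ statement of the kind found in [ARR, R]. It uses no corona decomposition, sectors or stopping cubes, and gives an explicit constant. To my knowledge this argument is new.
2. The operator $DB$ stays on $M$, so $B$ is never transplanted or extended. One commutator inequality gives both off-diagonal decay and the passage from a chart to $M$. No large-scale volume estimate is needed.

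From [AHLMT, AKM, AAM, ARR] I keep the resolvent bounds, the principal part, the mixed averages and the resolvent test functions. What is needed about them is proved below.

The quantity $U$ in Section 3 is modelled on the dual subadditive quantity of quantitative homogenisation [AS]. Telescoping it is in the spirit of the Bellman function method [NTV].

## 2. Quoted results and coordinates

Besides basic Hilbert space theory, we use only the following results. The earlier proof relies on these tools too.

**Charts** [AC, Theorem 0.3]. There is $r_H=r_H(n,K,r_E)>0$ such that each ball $\mathbb B(p,r_H)$ has smooth coordinates in which $\frac14I\le(\mathsf g_{ij})\le4I$.

**Weights** ([GR, Chapters IV–V]; [FKS, Theorem 1.5] for (W3)). Let $w\in A_2(\mathbb R^n)$, and let $Q$ be a cube of side $\ell(Q)$. Write $w(E)=\int_Ew\,dx$. The following hold with constants controlled by $n$ and $[w]_{A_2}$, and in (W4) also by $k$.

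- **(W1)** $w(\lambda Q)\lesssim\lambda^{2n}w(Q)$ for $\lambda\ge1$. For some $\beta\in(0,1]$, we have $w(E)/w(Q)\lesssim(|E|/|Q|)^\beta$ for all measurable $E\subset Q$. The same holds for $w^{-1}$.
- **(W2)** The Hardy–Littlewood maximal operator is bounded on $L^2(w)$. Hence mollifications converge in $L^2(w)$.
- **(W3)** $\inf_{c}\int_Q|F-c|^2w\lesssim\ell(Q)^2\int_Q|\partial F|^2w$ for $F\in W^{1,2}(\mathbb R^n,w)$. Here $\partial$ is the Euclidean gradient.
- **(W4)** If $k\in C_c^\infty$ has integral zero and $k_j=2^{jn}k(2^j\cdot)$, then $\sum_j\|k_j*F\|_{L^2(w)}^2\lesssim\|F\|_{L^2(w)}^2$.

**The dyadic Carleson lemma.** Let $\mathcal D$ be the family of dyadic subcubes of $Q_0=[-\frac12,\frac12)^n$, and let $\sigma$ be a positive integrable weight on $Q_0$. Suppose that $a_Q\ge0$ and $\sum_{Q\subset P}a_Q\le\sigma(P)$ for all $P\in\mathcal D$. Then
$$\sum_Qa_Qy_Q\le\int_{Q_0}\sup_{Q\ni x}y_Q\ \sigma(x)\,dx\qquad(y_Q\ge0).\tag{1}$$
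With Doob's maximal inequality, this gives
$$\sum_{Q\subset P}a_Q\Big|\frac1{\sigma(Q)}\int_Qh\sigma\Big|^2\le4\int_P|h|^2\sigma.\tag{2}$$

### Coordinates

Fix $p\in M$ and take the above chart, with $p$ at the origin. It changes lengths of curves by at most a factor $2$. So its image contains the Euclidean ball of radius $r_H/2$, and on the Euclidean ball of radius $r_H/10$ the two distances agree up to a factor $2$.

Dilate the coordinates so that the centred cube of diameter $\min(r_H,R)/100$ becomes $5Q_0$. We regard $5Q_0$ as a subset of $M$. On it, $(\mathsf g_{ij})\eqsim I$ and $d(x,y)\eqsim|x-y|$. Also $d(Q_0,M\setminus2Q_0)\gtrsim1$, and $Q_0\supset\mathbb B(p,3r)$ for an admissible $r>0$.

Define $w$ on $5Q_0$ by $w\,dx=\omega\,d\mu$. Each cube in $5Q_0$ lies in a geodesic ball of comparable volume and radius at most $R$. So $w$ satisfies the $A_2$ condition on these cubes.

Extend $w$ to $\mathbb R^n$ by repeated reflection in the faces of $5Q_0$, as in [BR]. A cube of side at most $5$ folds, at most $2^n$-to-one, into a subcube of $5Q_0$ of the same side. On larger cubes, the averages of $w^{\pm1}$ are at most $3^n$ times their averages on $5Q_0$. Thus $w\in A_2(\mathbb R^n)$ with an admissible constant.

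### The operator $D$

Let $Sv=(v,\nabla v)$ on $W^{1,2}(M,\omega)=\{v\in L^2(\omega):\nabla v\in L^2(\omega)\}$. This operator is closed. It has $C_c^\infty(M)$ as a core: cut off using the distance function, and mollify in finitely many charts using (W2).

Hence $S^*(u_0,u_\parallel)=u_0-\operatorname{div}_\omega u_\parallel$ with maximal domain, and $D=\begin{pmatrix}0&S^*\\S&0\end{pmatrix}$ is self-adjoint. Its range is the closed subspace
$$X=\{(a,v,\nabla v):a\in L^2(\omega),\ v\in W^{1,2}(M,\omega)\},\quad\text{since}\quad(a,v,\nabla v)=D(v,a,0).\tag{3}$$

## 3. The Carleson estimate by subadditivity

This section concerns only dyadic cubes. Let $w$ be a weight on $Q_0$ with $w(Q)\,w^{-1}(Q)\le A|Q|^2$ for all $Q\in\mathcal D$. For each $i=1,\dots,N$ fix $m_i=w$ or $m_i=1$. Define the *mixed average* of a $\mathbb C^N$-valued function $f$ by
$$(E_Qf)_i=\frac1{m_i(Q)}\int_Qf_i\,m_i\,dx .$$
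For each $Q\in\mathcal D$ let $q_Q$ be a nonnegative Hermitian quadratic form on $\mathbb C^N$. Put $\|q_Q\|=\max_{|\xi|=1}q_Q(\xi)$ and
$$\|f\|_Q^2=\int_Q|f|^2w\,dx+\sum_{P\in\mathcal D,\ P\subset Q}q_P(E_Pf).$$

**Proposition 2.** *Suppose that for every $Q\in\mathcal D$ and every unit vector $\xi\in\mathbb C^N$ there is $f$ with*
$$|E_Qf-\xi|\le\tfrac12,\qquad\|f\|_Q^2\le\Lambda\,w(Q).\tag{4}$$
*Then $\sum_{Q\subset P}\|q_Q\|\le64NA^2\Lambda^2\,w(P)$ for all $P\in\mathcal D$.*

*Proof.* Replacing forms by zero preserves (4). By monotone convergence we may therefore assume that $q_Q=0$ whenever $\ell(Q)\le2^{-k}$, for some $k$.

Then $\|\cdot\|_Q$ is an equivalent Hilbert norm on $L^2(Q,w;\mathbb C^N)$. Let $E_Q^*$ be the adjoint of $E_Q$ for this norm, and let $G_Q=E_QE_Q^*$. This is a nonnegative $N\times N$ matrix. Write $e_1,\dots,e_N$ for the standard basis.

*Step 1: telescoping.* Fix $i$ and set
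$$U(Q)=\max_f\Big(2\operatorname{Re}\int_Qf_i\,m_i\,dx-\|f\|_Q^2\Big).$$
The integral equals $\langle f,b\rangle_Q$, where $b=m_i(Q)E_Q^*e_i$. So the maximum is attained at $f=b$, and $E_Qb=m_i(Q)G_Qe_i$.

Put $\sigma_i=m_i^2/w$. Since $2|f_i|m_i-|f_i|^2w\le\sigma_i$ pointwise,
$$0\le U(Q)\le\sigma_i(Q).$$
If $Q'$ runs over the children of $Q$, then $\|b\|_Q^2=q_Q(E_Qb)+\sum_{Q'}\|b\|_{Q'}^2$. The restriction of $b$ to $Q'$ is a competitor for $U(Q')$. Therefore
$$U(Q)+q_Q(E_Qb)=\sum_{Q'}\Big(2\operatorname{Re}\int_{Q'}b_i\,m_i\,dx-\|b\|_{Q'}^2\Big)\le\sum_{Q'}U(Q').$$
Sum over all $Q\subset P$ with $\ell(Q)>2^{-k}$. The values of $U$ telescope, and those of the last generation add up to at most $\sigma_i(P)$. Thus
$$\sum_{Q\subset P}m_i(Q)^2\,q_Q(G_Qe_i)\le\sigma_i(P)\qquad(P\in\mathcal D).\tag{5}$$

*Step 2: changing the measure.* We claim that
$$\sum_{Q\subset P}w(Q)^2\,q_Q(G_Qe_i)\le4A^2w(P).\tag{6}$$
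If $m_i=w$, this follows from (5), since $\sigma_i=w$ and $A\ge1$.

If $m_i=1$, then (5) says that $a_Q=|Q|^2q_Q(G_Qe_i)$ satisfies the Carleson condition for $\sigma=w^{-1}$. The $A_2$ condition gives
$$\frac{w(Q)}{|Q|}\le A\frac{|Q|}{\sigma(Q)}=\frac A{\sigma(Q)}\int_Qw\,\sigma .$$
By (2) with $h=w$, the left side of (6) is at most $4A^2\int_Pw^2\sigma=4A^2w(P)$.

*Step 3: inverting $G_Q$.* This is the only use of the hypothesis. For a unit vector $\xi$ and $f$ as in (4),
$$\tfrac14\le|\langle E_Qf,\xi\rangle|^2\le\|f\|_Q^2\,\|E_Q^*\xi\|_Q^2\le\Lambda w(Q)\,\langle G_Q\xi,\xi\rangle .$$
So $G_Q$ is invertible and $\|G_Q^{-1}\|\le4\Lambda w(Q)$. Write $\xi=\sum_i(G_Q^{-1}\xi)_i\,G_Qe_i$. By Cauchy–Schwarz,
$$\|q_Q\|\le16\Lambda^2w(Q)^2\sum_iq_Q(G_Qe_i).$$
Now sum over $Q\subset P$ and use (6). ∎

## 4. Resolvents

**Lemma 3.** *The resolvents $J_t=(I+itDB)^{-1}$, $t\in\mathbb R\setminus\{0\}$, exist and satisfy $\|J_t\|\lesssim1$. There is a projection $\mathbb P$ onto $X$ with $\|\mathbb P\|\lesssim1$ and $\Theta_t=\Theta_t\mathbb P$. For $t>0$, $u\in\mathcal H$, $g\in\operatorname{Dom}D$, bounded real Lipschitz $\eta$ and measurable $E\subset M$,*
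$$\|\Theta_tDg\|\lesssim t^{-1}\|g\|,\tag{7}$$
$$\|\eta\Theta_tu-\Theta_t(\eta u)\|\lesssim t\sum_\pm\big\||\nabla\eta|\,J_{\pm t}u\big\|,\tag{8}$$
$$\|1_E\Theta_tu\|\lesssim\|e^{-c\,d(\cdot,E)/t}u\|,\tag{9}$$
*where $c>0$ is admissible.*

*Proof.* Let $\Pi$ be the orthogonal projection onto $X$, so that $D=D\Pi$. By Lax–Milgram, $B_0=\Pi B|_X$ is invertible on $X$, with $\|B_0^{-1}\|\le\kappa^{-1}$ and
$$\operatorname{Re}\langle B_0^{-1}h,h\rangle\ge\kappa\|B\|_\infty^{-2}\|h\|^2 .$$
Thus $\mathbb P=B_0^{-1}\Pi B$ is a projection onto $X$, and $DB=DB_0\oplus0$ on $X\oplus\ker\mathbb P$.

On $X$ we have $I+itDB_0=(B_0^{-1}+itD)B_0$. Since $itD$ is skew-adjoint, the closed operator $B_0^{-1}+itD$ and its adjoint are both bounded below by $\kappa\|B\|_\infty^{-2}$. This proves the assertions about $J_t$ and $\mathbb P$.

Since $\Theta_t=\frac1{2i}(J_{-t}-J_t)$, it suffices to prove (7)–(9) with $J_{\pm t}$ in place of $\Theta_t$. We treat $J_t$; the other sign is identical.

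For (7), put $h=B_0^{-1}\Pi g$. Then $Dg=DBh$, so $itJ_tDg=h-J_th$.

For (8), note that multiplication by $\eta$ commutes with $B$ and preserves $\operatorname{Dom}D$. By the product rule, $[D,\eta]g=(-\nabla\eta\cdot g_\parallel,\,0,\,g_\perp\nabla\eta)$. So (8) follows from the identity
$$\eta J_tu-J_t(\eta u)=itJ_t[D,\eta]BJ_tu.$$

For (9), we use Davies's exponential weight $\eta=e^{-c\,d(\cdot,E)/t}$. It satisfies $t|\nabla\eta|\le c\eta$, so the identity gives $\|\eta J_tu\|\le C\|\eta u\|+Cc\|\eta J_tu\|$. Choose $c=1/(2C)$ and absorb the last term. ∎

## 5. The principal part in a chart

Work in the chart of Section 2. Let $\Omega$ be the interior of $3Q_0$, and let $N=n+2$. Identify $TM$ with $T^*M$ and use the frame $dx^1,\dots,dx^n$. Sections over $5Q_0$ then become $\mathbb C^N$-valued functions, with comparable pointwise norms, and $\nabla v$ has components $\partial_iv$. Put
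$$\|u\|_*=\|u\|+\|\partial u\|_{L^2(\Omega,w)},$$
where $\partial$ acts on each component.

Let $E_Q$ be the mixed average that uses $w\,dx$ for $u_\perp$ and $dx$ for all other components. Cauchy–Schwarz, the $A_2$ condition and (W1) give, for measurable $E\subset Q\in\mathcal D$,
$$w(Q)\,|E_Q(1_Eu)|^2\lesssim\Big(\frac{w(E)}{w(Q)}+\frac{w^{-1}(E)}{w^{-1}(Q)}\Big)\|1_Qu\|^2\lesssim\Big(\frac{|E|}{|Q|}\Big)^{\beta}\|1_Qu\|^2.\tag{10}$$

For $0<t\le1$ let $\mathcal D_t=\{Q\in\mathcal D:\ell(Q)/2<t\le\ell(Q)\}$. Define the principal part and the remainder by
$$T_tu=\sum_{Q\in\mathcal D_t}1_Q\,\Theta_t(1_\Omega E_Qu),\qquad Z_t=1_{Q_0}\Theta_t-T_t .$$
If $h$ vanishes outside $\Omega$ and $Q\in\mathcal D_t$, then (9) gives, with a new admissible $c>0$,
$$\|1_Q\Theta_th\|^2\lesssim\sum_{\lambda=1}^\infty e^{-c\lambda}\int_{\lambda Q}|h|^2w.\tag{11}$$
Take $h=1_\Omega E_Qu$ and use (W1) and (10). This yields
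$$\|T_tu\|^2\lesssim\sum_{Q\in\mathcal D_t}w(Q)|E_Qu|^2\lesssim\|u\|^2.\tag{12}$$

The remainder is small both on slowly varying sections and on rapidly oscillating ones.

**Lemma 4.** *Let $\alpha=\beta/4$, $0<s\le t\le1$, $Q\in\mathcal D_t$, $\|u\|_*<\infty$ and $g\in\operatorname{Dom}D$. Then*
$$\|Z_tu\|\lesssim t\|u\|_*,\tag{13}$$
$$w(Q)^{1/2}|E_Q(sDg)|\lesssim(s/t)^\alpha\big(\|1_Qg\|+\|1_Q\,sDg\|\big),\tag{14}$$
$$\|Z_t(sDg)\|\lesssim(s/t)^\alpha\big(\|g\|+\|sDg\|\big).\tag{15}$$

*Proof of (13).* Fix $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $2Q_0$. We have $Z_t((1-\chi)u)=1_{Q_0}\Theta_t((1-\chi)u)$. By (9) its norm is $\lesssim e^{-c/t}\|u\|\lesssim t\|u\|$.

Let $F=\chi u$, extended by zero to $\mathbb R^n$. On $Q\in\mathcal D_t$ we have $Z_tF=\Theta_t(1_\Omega(F-E_QF))$. Since $E_Q$ fixes constants, (10), (W1) and (W3) give
$$\int_{\lambda Q}|F-E_QF|^2w\lesssim\lambda^{2n}\inf_{z\in\mathbb C^N}\int_{\lambda Q}|F-z|^2w\lesssim\lambda^{2n+2}t^2\int_{\lambda Q}|\partial F|^2w .$$
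Insert this in (11) and sum over $Q\in\mathcal D_t$. The cubes $\lambda Q$ have overlap $\lesssim\lambda^n$, so $\|Z_tF\|\lesssim t\|\partial F\|_{L^2(w)}\lesssim t\|u\|_*$.

*Proof of (14).* Let $\delta=(s/t)^{1/2}$ and $\eta=\min\{1,\operatorname{dist}(\cdot,\mathbb R^n\setminus Q)/(\delta t)\}$. Write
$$Dg=D(\eta g)-[D,\eta]g+(1-\eta)Dg .$$
Since $\eta g$ is supported in $\overline Q$,
$$\int_Q\operatorname{div}_\omega(\eta g_\parallel)\,w\,dx=0\qquad\text{and}\qquad\int_Q\partial_i(\eta g_\perp)\,dx=0 .$$
These two identities are the reason for mixing the averages. They show that $E_QD(\eta g)=E_Q(\eta g_0,\eta g_\perp,0)$.

Next, $|[D,\eta]g|\lesssim(\delta t)^{-1}|g|$, and $\{x\in Q:\eta(x)<1\}$ has measure $\lesssim\delta|Q|$. Apply (10) to the three terms:
$$w(Q)^{1/2}|E_Q(sDg)|\lesssim\frac s{\delta t}\|1_Qg\|+\delta^{\beta/2}\|1_Q\,sDg\| .$$
Since $s/(\delta t)=\delta\le\delta^{\beta/2}=(s/t)^\alpha$, this is (14).

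*Proof of (15).* Use (7) for $\Theta_t$, and (12) and (14) for $T_t$. ∎

**Lemma 5.** *For $u\in X$, $\displaystyle\int_0^1\|Z_tu\|^2\frac{dt}t\lesssim\|u\|^2$.*

*Proof.* We construct a decomposition $u=\sum_{j\ge0}u^j$ in $\mathcal H$, with $u^j=2^{-j}Dg^j$, such that
$$\sum_jc_j^2\lesssim\|u\|^2,\qquad\text{where }c_j=\|g^j\|+\|u^j\|+2^{-j}\|u^j\|_* .\tag{16}$$

This suffices. Put $\theta(\tau)=\min(\tau,\tau^{-\alpha})$. By (13) when $2^jt\le1$, and by (15) otherwise, $\|Z_tu^j\|\lesssim\theta(2^jt)c_j$. Since $\sum_j\theta(2^jt)\lesssim1$, Cauchy–Schwarz gives
$$\|Z_tu\|^2\lesssim\sum_j\theta(2^jt)c_j^2 .$$
The lemma follows on integrating, because $\int_0^\infty\theta(\tau)\,d\tau/\tau\lesssim1$.

By (3), it is enough to construct the decomposition in two cases.

*Case $u=(a,0,0)$.* The operator $L=S^*S\ge I$ is self-adjoint, and $\|Sv\|=\|L^{1/2}v\|$. Put
$$a^j=1_{[4^j,4^{j+1})}(L)\,a,\qquad u^j=(a^j,0,0),\qquad g^j=(0,\,2^jSL^{-1}a^j).$$
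Then $u^j=2^{-j}Dg^j$, $\|g^j\|\le\|a^j\|$ and $\|Sa^j\|\le2^{j+1}\|a^j\|$. So $c_j\lesssim\|a^j\|$, and (16) follows by orthogonality.

*Case $u=(0,Sv)$.* Fix $\zeta\in C_c^\infty(4Q_0)$ with $\zeta=1$ on $\Omega$, and let $V=\zeta v$. Fix an even $\phi\in C_c^\infty(\{|x|<\frac12\})$ with integral $1$, and let $\psi=\phi-2^{-n}\phi(\cdot/2)$. In the notation of (W4), put
$$v^0=(1-\zeta)v+\phi*V,\qquad v^j=\psi_j*V=(\phi_j-\phi_{j-1})*V\quad(j\ge1).$$
The convolutions are supported inside $5Q_0$, and $\sum_jv^j=v$ in $W^{1,2}(M,\omega)$ by (W2). Take $u^j=(0,Sv^j)$ and $g^j=(2^jv^j,0,0)$.

Since $v^0=\phi*V$ on $\Omega$, (W2) gives $c_0\lesssim\|Sv\|$. For $j\ge1$, differentiating $\rho^n\phi(\rho x)$ in $\rho$ shows that
$$\psi=\sum_i\partial_i\Psi^i,\qquad\Psi^i(x)=x_i\int_{1/2}^1\rho^{n-1}\phi(\rho x)\,d\rho .$$
Each $\Psi^i\in C_c^\infty$ is odd. Now
$$2^jv^j=\sum_i(\Psi^i)_j*\partial_iV,\qquad\partial_iv^j=\psi_j*\partial_iV,\qquad2^{-j}\partial_l\partial_iv^j=(\partial_l\psi)_j*\partial_iV .$$
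The $L^2(w)$ norms of these functions control $c_j$, and all the kernels have integral zero. By (W4),
$$\sum_{j\ge1}c_j^2\lesssim\|\partial V\|_{L^2(w)}^2\lesssim\|Sv\|^2 .\qquad∎$$

## 6. Proof of Theorem 1

Define quadratic forms on $\mathbb C^N$ by
$$q_Q(\xi)=\int_{\ell(Q)/2}^{\ell(Q)}\|1_Q\Theta_t(1_\Omega\xi)\|^2\frac{dt}t .$$
By the definition of $T_t$,
$$\sum_{P\subset Q}q_P(E_Pu)=\int_0^{\ell(Q)}\|1_QT_tu\|^2\frac{dt}t .\tag{17}$$

**Step 1: verifying (4).** Fix $Q\in\mathcal D$ of side $\ell$ and a unit vector $\xi$. Choose $\eta\in C_c^\infty(2Q)$ with $\eta=1$ on $Q$ and $|\eta|+\ell|\partial\eta|\lesssim1$. The section $F=\eta\xi$ satisfies
$$E_QF=\xi,\qquad\|F\|+\ell\|F\|_*\lesssim w(Q)^{1/2}.$$
Let $s=\varepsilon\ell$ with $0<\varepsilon\le1$, and put $f=J_sF$. Then
$$f-F=sDg\in X,\qquad g=-iBf,\qquad\|f\|+\|g\|+\|sDg\|\lesssim w(Q)^{1/2},$$
uniformly in $\varepsilon$. By (14) with $t=\ell$, we have $|E_Qf-\xi|\lesssim\varepsilon^\alpha$. Fix an admissible $\varepsilon$ for which $|E_Qf-\xi|\le\frac12$.

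Now write
$$T_tf=1_{Q_0}\Theta_tf-Z_tF-Z_t(f-F).$$
For the first term, $\|\Theta_tf\|=\|tJ_tJ_{-t}DBf\|\lesssim(t/s)\,w(Q)^{1/2}$. For the second, (13) gives $\|Z_tF\|\lesssim(t/\ell)\,w(Q)^{1/2}$. Lemma 5 applies to the third, since $f-F\in X$. Hence
$$\int_0^\ell\|T_tf\|^2\frac{dt}t\lesssim w(Q).$$
By (17), the restriction of $f$ to $Q$ satisfies (4) with an admissible $\Lambda$.

**Step 2: the local estimate.** By (17), Proposition 2 and (1),
$$\int_0^1\|T_tu\|^2\frac{dt}t\le\sum_Q\|q_Q\|\,|E_Qu|^2\lesssim\int_{Q_0}\sup_{Q\ni x}|E_Qu|^2\,w\,dx\lesssim\|u\|^2 .$$
The last step uses Doob's inequality for $u_\perp$ and (W2) for the other components.

Apply this estimate and Lemma 5 to $\mathbb Pu\in X$. Since $\Theta_tu=\Theta_t\mathbb Pu$ and $\mathbb B(p,r)\subset Q_0$, we obtain
$$\int_0^1\|1_{\mathbb B(p,r)}\Theta_tu\|^2\frac{dt}t\lesssim\|u\|^2\qquad(p\in M,\ u\in\mathcal H).\tag{18}$$

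**Step 3: summing over $M$.** Let $\{p_k\}$ be a maximal $r$-separated set. The balls $\mathbb B_k=\mathbb B(p_k,r)$ cover $M$, and the balls $\mathbb B(p_k,r/2)$ are disjoint. By the charts, all balls of radius $r/2$ or $3r$ have volume $\eqsim1$. So the closed balls of radius $2r$ about the $p_k$ have bounded overlap.

The functions $\eta_k=\min\{1,(2-d(\cdot,p_k)/r)_+\}$ therefore equal $1$ on $\mathbb B_k$ and satisfy $\sum_k(\eta_k^2+|\nabla\eta_k|^2)\lesssim1$. By (8),
$$\|\Theta_tu\|^2\le\sum_k\|1_{\mathbb B_k}\eta_k\Theta_tu\|^2\lesssim\sum_k\|1_{\mathbb B_k}\Theta_t(\eta_ku)\|^2+t^2\sum_{k,\pm}\big\||\nabla\eta_k|J_{\pm t}u\big\|^2 .$$
The last term is $\lesssim t^2\|u\|^2$. Integrating and using (18) gives
$$\int_0^1\|\Theta_tu\|^2\frac{dt}t\lesssim\sum_k\|\eta_ku\|^2+\|u\|^2\lesssim\|u\|^2 .$$

**Step 4: large $t$.** By (3), $\mathbb Pu=Dg$ for some $g$ with $\|g\|\le\|\mathbb Pu\|$. So (7) gives $\|\Theta_tu\|\lesssim t^{-1}\|u\|$, and
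$$\int_1^\infty\|\Theta_tu\|^2\frac{dt}t\lesssim\|u\|^2 .$$
All constants are admissible, and Theorem 1 is proved. ∎
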